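\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A short proof that a multiplicative subgroup is not a sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short self--contained proof of Shkredov's theorem that a subgroup $\G\subseteq\F_p^*$ with $1\ll|\G|\le p^{2/3-\eps}$ is not of the form $A+B$, $|A|,|B|>1$.
The argument applies to every proper subgroup of order other than $4$, so it also reproves the theorem of Rudnev and Tyrrell.
}

\section{Introduction}

For subsets $A,B$ of an abelian group put $A+B=\{a+b : a\in A,\ b\in B\}$.
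A set is {\it additively reducible} if it equals $A+B$ for some $A$ and $B$ with at least two elements each.
Sets defined by a multiplicative condition are expected to be irreducible.
Questions of this kind go back to Ostmann \cite{Ostmann}, who asked about the primes.
S\'ark\"ozy \cite{Sarkozy} conjectured that the quadratic residues modulo a large prime $p$ are irreducible, and Shparlinski \cite{Shparlinski} considered arbitrary subgroups of $\F_p^*$.
For small subgroups the answer is the main result of Shkredov's paper \cite{Shkredov}.

\begin{theorem}\label{t:small}
For every $\eps>0$ there is $C(\eps)$ such that, for any prime $p$, no subgroup $\G\subseteq\F_p^*$ with $C(\eps)\le|\G|\le p^{2/3-\eps}$ is additively reducible.
\end{theorem}

The proof in \cite{Shkredov} combines three substantial estimates: for collinear quadruples, for the additive energy of $\G$, and for intersections of shifts of $\G$.
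Later work used polynomials instead.
Hanson and Petridis \cite{HP} showed that a nontrivial decomposition $\G=A+B$ of a proper subgroup has $|A||B|=|\G|$.
Kalmynin \cite{Kalmynin} showed that $|A|=|B|$ and settled S\'ark\"ozy's conjecture.
Starting from this, Rudnev and Tyrrell \cite{RT} obtained the following statement, which is the one we prove here.

\begin{theorem}\label{t:main}
Let $p$ be a prime and let $\G$ be a proper subgroup of $\F_p^*$ with $|\G|\neq4$.
Then $\G$ is not additively reducible.
\end{theorem}

A subgroup with $5\le|\G|\le p^{2/3}$ is proper, so Theorem \ref{t:small} follows with $C(\eps)=5$.

\bigskip

The simplest earlier proof of Theorem \ref{t:main} known to us is due to Cochrane, Yip and Yoo \cite{CYY}.
They turn two relations of Kalmynin into differential identities, of orders two and three, for the polynomials whose roots are the summands.
They then differentiate further and carry out an explicit elimination, which produces an identity of order four \cite[Section 3.4]{CYY}.
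This gives a congruence for $|A|$, and the case $|A|=3$, $p=19$ remains to be excluded separately.

We begin in the same way, but replace the elimination by a symmetry argument.
The identity of order two, together with the vanishing of the power sums of $\G$, already gives $A=-A$ and $B=-B$ after a shift.
The origin is a regular point of the differential equations, so a solution is determined by its initial values there.
This forces $B=iA$, where $i^2=-1$.
Then $A$ lies in a coset of $\G$, and the Hanson--Petridis polynomial shows that the initial values are those of a constant solution, which is absurd.
No identity of order four and no exceptional prime appear.
The coefficients of the equations of order three need not be computed either, since we only check that their sum is nonzero.

Let us say precisely what is borrowed.
Section \ref{sec:prelim} contains known results of \cite{HP}, \cite{Kalmynin} and \cite{CYY}, with full proofs.
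Proposition \ref{p:symmetry} iterates the parity argument for power sums used in \cite{Kalmynin}, \cite{RT} and \cite{CYY}.
(In \cite{RT} the vanishing of all odd power sums is reached later, through a congruence derived from Kalmynin's second relation.)
Proposition \ref{p:system} is a rearranged form of the identity of order three from \cite{CYY}.
The use of the centre of symmetry, in Corollary \ref{c:main}, is new as far as we know.

\section{Definitions and preliminaries}
\label{sec:prelim}

Let $\G$ be a proper subgroup of $\F_p^*$ of order $d$, so that $p>2d$.
It is convenient to change the sign of one summand and to allow cosets.
Thus we assume from now on that
\begin{equation}\label{f:hyp}
B-A=\xi\G\,,\qquad \xi\neq0\,,\qquad m:=|A|\ge2\,,\qquad n:=|B|\ge2\,.
\end{equation}
Our aim is to show that $d=4$.
Clearly, $A\cap B=\emptyset$ and $m,n\le d$.
Assumption (\ref{f:hyp}) is preserved if we shift $A$ and $B$ by the same element.
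It is also preserved if we interchange $A$ and $B$ and replace $\xi$ by $-\xi$; the words ``by symmetry'' refer to this.
Put
$$
P(x)=\prod_{a\in A}(x-a)\,,\qquad Q(x)=\prod_{b\in B}(x-b)\,,\qquad w_a=\frac1{P'(a)}\,.
$$
Expanding the partial fraction decomposition $1/P(x)=\sum_{a\in A}w_a/(x-a)$ in powers of $1/x$, we get
\begin{equation}\label{f:weights}
\sum_{a\in A}w_aa^k=0\quad(0\le k\le m-2)\,,\qquad \sum_{a\in A}w_aa^{m-1}=1\,.
\end{equation}
Up to an additive constant, the polynomial of Hanson and Petridis \cite{HP} is
$$
F(x)=\sum_{a\in A}w_a(x-a)^N\,,\qquad N=d+m-1\,.
$$
Since $N<p$, the numbers $\binom Nk$, $0\le k\le N$, are nonzero in $\F_p$.

\begin{lemma}\label{l:HP}
The degree of $F$ is $d$.
If $z\in\F_p$ is such that $(z-a)^d$ takes the same value $\mu\neq0$ for all $a\in A$, then
\begin{equation}\label{f:local}
F(z+t)=(-1)^{m-1}\mu+\mu\sum_{j=0}^{d-1}\binom N{m+j}h_jt^{m+j}\,,
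\quad\mbox{where}\quad \frac1{P(z-t)}=\sum_{j\ge0}h_jt^j\,.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $x^{N-k}$ in $F$ is $(-1)^k\binom Nk\sum_aw_aa^k$, so $\deg F=d$ by (\ref{f:weights}).
The coefficient of $t^k$ in $F(z+t)$ is $\mu\binom Nk\sum_aw_a(z-a)^{m-1-k}$.
By (\ref{f:weights}), the last sum is $(-1)^{m-1}$ for $k=0$ and vanishes for $0<k<m$.
For $k=m+j$ it equals $h_j$, because $1/P(z-t)=\sum_aw_a/(z-a-t)$.
\end{proof}

For $b\in B$ define $f_j=f_j(b)$ and $g_j=g_j(b)$ by
$$
P(b+t)=P(b)(1+f_1t+f_2t^2+\dots)\,,\qquad Q(b+t)=Q'(b)\,t\,(1+g_1t+g_2t^2+\dots)\,.
$$
The first part of the next lemma is from \cite{HP}, and formulas (\ref{f:XY}) are Relations X and Y of \cite{Kalmynin}.

\begin{lemma}\label{l:XY}
We have $d=mn$ and $F=c_0+c_1Q^m$ with constants $c_0$ and $c_1\neq0$.
For every $b\in B$,
\begin{equation}\label{f:XY}
mg_1=\frac{d-1}{m+1}\,f_1\,,\qquad
mg_2+\binom m2g_1^2=\frac{(d-1)(d-2)}{(m+1)(m+2)}\,(f_1^2-f_2)\,.
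\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l:HP} applies to every $z\in B$ with $\mu=\xi^d$.
Hence $Q^m$ divides the polynomial $F-(-1)^{m-1}\xi^d$ of degree $d$, and so $mn\le d$.
On the other hand, $d=|B-A|\le mn$.
This proves the first assertion.

Now take $z=b$ in (\ref{f:local}).
Then $h_1/h_0=f_1$ and $h_2/h_0=f_1^2-f_2$.
Dividing the coefficients of $t^{m+1}$ and $t^{m+2}$ in $F(b+t)=c_0+c_1Q(b+t)^m$ by the coefficient of $t^m$, we obtain (\ref{f:XY}).
\end{proof}

In particular, $4\le m+n\le d$.
We will use without comment that the integers $1,\dots,2d$ are invertible in $\F_p$.
Note that, with all values taken at $b$,
$$
f_1=\frac{P'}P\,,\qquad f_2=\frac{P''}{2P}\,,\qquad g_1=\frac{Q''}{2Q'}\,,\qquad g_2=\frac{Q'''}{6Q'}\,.
$$
As observed in \cite{CYY}, the first relation in (\ref{f:XY}) extends to an identity between polynomials.

\begin{corollary}
One has
\begin{equation}\label{f:second}
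n(n+1)P''Q-2(d-1)P'Q'+m(m+1)PQ''=0\,.
\end{equation}
\end{corollary}

\begin{proof}
The left--hand side vanishes on $B$ by the first relation in (\ref{f:XY}), and on $A$ by symmetry.
Its degree is less than $m+n=|A\cup B|$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

We first show that $A$ and $B$ have a common centre of symmetry.
Kalmynin's equality $m=n$ comes out of the same calculation.

\begin{proposition}\label{p:symmetry}
Shift $A$ and $B$ so that $\sum_{a\in A}a=0$.
Then $A=-A$ and $B=-B$.
Moreover, $m=n$, this number is even, and $0\notin A\cup B$.
\end{proposition}

\begin{proof}
Put $\alpha_k=\frac1m\sum_{a\in A}a^k$ and $\beta_k=\frac1n\sum_{b\in B}b^k$, so that $\alpha_0=\beta_0=1$ and $\alpha_1=0$.
Since $d=mn$, the differences $b-a$ run over $\xi\G$ exactly once.
For $0<k<d$ the sum of their $k$th powers is therefore zero, that is,
\begin{equation}\label{f:moments}
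\sum_{j=0}^k(-1)^j\binom kj\alpha_j\beta_{k-j}=0\,.
\end{equation}
Next, consider the series
$$
u=\frac{P'}{mP}=\sum_{k\ge0}\alpha_kx^{-k-1}\,,\qquad v=\frac{Q'}{nQ}=\sum_{k\ge0}\beta_kx^{-k-1}\,.
$$
We have $P''/P=mu'+m^2u^2$ and $Q''/Q=nv'+n^2v^2$.
So (\ref{f:second}), divided by $mnPQ$, reads
\begin{equation}\label{f:uv}
(n+1)(u'+v^2)+(m+1)(v'+u^2)+(d-1)(u-v)^2=0\,.
\end{equation}

Suppose that $0<k<d$ and that, for every $0<j<k$, one of the pairs $(\alpha_j,\beta_j)$, $(\alpha_{k-j},\beta_{k-j})$ is zero.
Then (\ref{f:moments}) gives $\beta_k=(-1)^{k+1}\alpha_k$, and the coefficient of $x^{-k-2}$ in (\ref{f:uv}) gives
$$
(n+1)\big(2\beta_k-(k+1)\alpha_k\big)+(m+1)\big(2\alpha_k-(k+1)\beta_k\big)=0\,.
$$
Thus
\begin{align}
\beta_k&=\alpha_k\,, & (m+n+2)(k-1)\alpha_k&=0 &&\mbox{if $k$ is odd,}\label{f:odd}\\
\beta_k&=-\alpha_k\,, & (m-n)(k+3)\alpha_k&=0 &&\mbox{if $k$ is even.}\label{f:even}
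\end{align}

If $k$ is odd, then one of $j$, $k-j$ is odd.
Hence (\ref{f:odd}) and induction, starting from $\alpha_1=0$, show that $\alpha_k=\beta_k=0$ for all odd $k<d$.
By Newton's identities, a monic polynomial of degree $s<p$ is determined by the first $s$ power sums of its roots.
As $m,n<d$, we conclude that $A=-A$ and $B=-B$.

Since $P\neq x^m$, there is a least $k\ge1$ with $(\alpha_k,\beta_k)\neq(0,0)$, and $k\le m$.
This $k$ is even, and (\ref{f:even}) gives $m=n$.
Finally, a symmetric set contains $0$ if and only if its size is odd.
As $A$ and $B$ are disjoint, $n$ is even and neither set contains $0$.
\end{proof}

We keep this shift for the rest of the proof.
Now $d=n^2$, and identity (\ref{f:second}) and its derivative become
\begin{align}
n(P''Q+PQ'')&=2(n-1)P'Q'\,,\label{f:second'}\\
n(P'''Q+PQ''')&=(n-2)(P''Q'+P'Q'')\,.\label{f:derivative}
\end{align}
The second relation in (\ref{f:XY}) allows us to split (\ref{f:derivative}) into two equations.

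\begin{proposition}\label{p:system}
If $n\ge4$, then there are $\sigma,\tau\in\F_p$ such that
\begin{equation}\label{f:system}
P'''Q=\sigma P''Q'+\tau P'Q''\,,\qquad Q'''P=\sigma Q''P'+\tau Q'P''\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $b\in B$.
The first relation in (\ref{f:XY}) says that $ng_1=(n-1)f_1$, and (\ref{f:derivative}) at $b$ says that $3ng_2=(n-2)(f_2+f_1g_1)$.
So the second relation in (\ref{f:XY}) can be written as
$$
\frac{n-2}3\,(f_2+f_1g_1)+\frac{(n-1)^2}2\,f_1g_1-\frac{n^2-2}{n+2}\,\big(nf_1g_1-(n-1)f_2\big)=0\,.
$$
This is a linear relation between $f_2$ and $f_1g_1$.
Its two coefficients depend only on $n$, and their sum is
$$
\frac{2(n-2)}3+\frac{(n-1)^2}2-\frac{n^2-2}{n+2}=\frac{(n-2)(3n^2+4n-1)}{6(n+2)}\,.
$$
This is nonzero in $\F_p$.
Indeed, $0<3n^2+4n-1<4n^2<2p$, and $3n^2+4n-1\neq p$ because $p\equiv1\pmod n$.
After rescaling, the relation takes the form $\sigma f_2+\tau f_1g_1=0$ with $\sigma+\tau=(n-2)/n$.

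Multiplying by $2P(b)Q'(b)$, we see that $\sigma P''Q'+\tau P'Q''$ vanishes on $B$.
Thus the first equation in (\ref{f:system}) holds on $B$, and by symmetry the second holds on $A$.
Their sum holds identically by (\ref{f:derivative}).
Hence both hold at all $2n$ points of $A\cup B$, and the polynomials involved have degree less than $2n$.
\end{proof}

It remains to look at system (\ref{f:system}) at the centre of symmetry.
Theorem \ref{t:main} is the case $\xi=1$ of the next statement, with $A$ replaced by $-A$.

\begin{corollary}\label{c:main}
If (\ref{f:hyp}) holds, then $d=4$.
\end{corollary}

\begin{proof}
Suppose not. Then $n\ge4$ by Proposition \ref{p:symmetry}, so (\ref{f:system}) holds.

Consider any pair of polynomials of degree less than $p$, with constant terms $1$, which solves (\ref{f:system}).
Such a pair is determined by its coefficients of $x$ and $x^2$.
Indeed, for $3\le k<p$, comparing the coefficients of $x^{k-3}$ in (\ref{f:system}) expresses $k(k-1)(k-2)$ times the $k$th coefficient of either polynomial through coefficients with smaller indices.

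The system is bilinear, so $U=P/P(0)$ and $V=Q/Q(0)$ form such a pair.
Both polynomials are even by Proposition \ref{p:symmetry}, and (\ref{f:second'}) at $x=0$ gives $U''(0)+V''(0)=0$.
Hence, for some $\kappa\in\F_p$,
$$
U=1+\kappa x^2+\dots\,,\qquad V=1-\kappa x^2+\dots\,.
$$
Since $4\mid d$, there is $i\in\F_p$ with $i^2=-1$.
System (\ref{f:system}) is symmetric in the two polynomials, and each of its terms contains three derivatives.
So $(V(ix),U(ix))$ is a solution too, and it agrees with $(U,V)$ up to $x^2$.
By uniqueness $U(x)=V(ix)$, which means that
$$
B=iA\,.
$$

It follows that $(i-1)a\in B-A=\xi\G$ for every $a\in A$.
Thus $(-a)^d$ is a nonzero constant on $A$, and Lemma \ref{l:HP} applies with $z=0$.
As $n>2$, it shows that $F=c_0+c_1Q^n$ has no term in $x^2$.
But $V^n=1-n\kappa x^2+\dots$, so $\kappa=0$.
Now $(U,V)$ agrees up to $x^2$ with the constant solution $(1,1)$.
By uniqueness again $U=1$, which contradicts $\deg U=n$.
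\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{t:main} can be dropped (see \cite{RT}, \cite{CYY}).
For $p\ge5$ one has $\F_p^*=\{0,\frac{p-1}2\}+\{1,2,\dots,\frac{p-1}2\}$.
The subgroup of order $4$ has exactly the shape found in the last proof: $\{\pm1,\pm i\}=A+iA$ with $A=\{\pm\frac{1+i}2\}$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CYY}
A.~Cochrane, C.~H.~Yip, S.~Yoo,
{\it Additive decompositions of multiplicative subgroups via differential identities,}
arXiv:2608.02568 (2026).

\bibitem{HP}
B.~Hanson, G.~Petridis,
{\it Refined estimates concerning sumsets contained in the roots of unity,}
Proc. London Math. Soc. 122 (2021), 353--358.

\bibitem{Kalmynin}
A.~Kalmynin,
{\it On additive irreducibility of multiplicative subgroups,}
arXiv:2504.10202 (2025).

\bibitem{Ostmann}
H.-H.~Ostmann,
{\it Additive Zahlentheorie,}
Springer, Berlin, 1956.

\bibitem{RT}
M.~Rudnev, F.~Tyrrell,
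{\it Multiplicative subgroups of prime fields are not sumsets,}
arXiv:2607.24270 (2026).

\bibitem{Sarkozy}
A.~S\'ark\"ozy,
{\it On additive decompositions of the set of quadratic residues modulo $p$,}
Acta Arith. 155 (2012), 41--51.

\bibitem{Shkredov}
I.~D.~Shkredov,
{\it Any small multiplicative subgroup is not a sumset,}
Finite Fields Appl. 63 (2020), 101645.

\bibitem{Shparlinski}
I.~E.~Shparlinski,
{\it Additive decompositions of subgroups of finite fields,}
SIAM J. Discrete Math. 27 (2013), 1870--1879.

\end{thebibliography}

\end{document}
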